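\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ftheorem}{Theorem}
\renewcommand{\theftheorem}{\Alph{ftheorem}}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fexample}[ftheorem]{Example}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\ds}{\mathsf{ds}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tg}{\mathsf t}
\newcommand{\hf}{\tfrac12}

\title{Langlands data in the exotic Deligne--Langlands correspondence}
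\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Langlands data of every irreducible module with positive real
central character of the affine Hecke algebra of type $C_n$ with parameters
$q,q^m$, starting from its exotic Deligne--Langlands parameter. The answer is an
explicit invertible algorithm that adds and removes border strips of a Young
diagram. It holds for all real $m$. It extends the theorem of Ciubotaru and Kato
that locates the discrete series when $m\notin\frac12\Z$.
\end{abstract}

\section*{Introduction}

The aim of this paper is to translate between two classifications of the
irreducible modules of the affine Hecke algebra $\HH_{n,m}$ of type $C_n$ with
parameters $(-1,q^m,q)$, where $q>1$ and $m\in\R$. We consider only positive real
central characters, the case singled out by Lusztig's reduction theorem
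\cite{L1}. Call $m$ \emph{critical} if $m\in\frac12\Z$ and \emph{generic}
otherwise. The Iwahori--Hecke algebras of split classical $p$-adic groups lead to
critical values.

The Langlands classification \cite{E} presents each irreducible module as the
unique irreducible quotient of an induced module $\delta(\bK)\rtimes\pi$, where
$\pi$ is tempered and $\bK$ is a multisegment whose segments have negative
centers. Kato's exotic Deligne--Langlands correspondence \cite{K1} is instead a
bijection $\OO\mapsto L_\OO$ with orbits on fixed subspaces of
$\C^{2n}\oplus\wedge^2\C^{2n}$. These orbits are labelled by marked
multisegments. The following was known about the relation between the two.

\begin{enumerate}
\item For generic $m$, the discrete series $\ds_m(\sigma)$ are indexed by
partitions $\sigma$ of $n$ \cite{O,OS}. The main theorem of Ciubotaru and Kato
\cite[Theorem 3.5]{CK} computes the orbit of $\ds_m(\sigma)$. They reach the other
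tempered modules by induction, and critical $m$ by passing to limits.
\item Ciubotaru, M.~Kato and S.~Kato \cite{CKK} classified the modules with the
central character of $\ds_m(\sigma)$ that become tempered at an adjacent critical
value, and proved that their limits are irreducible. Building on this, Kato
\cite{K2} matched the classifications of tempered modules in \cite{L2} and
\cite{OS}.
\end{enumerate}

These results concern modules that are tempered or have a tempered limit. We
treat all irreducible modules and all $m$. For critical $m$, put
$\ds_m(\sigma)=\lim_{t\to0^+}\ds_{m+t}(\sigma)$.

\begin{ftheorem}[= Theorems \ref{main} and \ref{Wtype}]\label{A}
Let $m\in\R$. Algorithm \ref{alg} defines a bijection from exotic orbits $\OO$ to
triples $(\bK^-,\bK^0,\sigma)$ of total size $n$, where $\bK^-$ is a multisegment
with negative centers, $\bK^0$ is a multisegment with all centers zero, and
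$\sigma$ is a partition. Moreover,
\[
L_\OO\text{ is the Langlands quotient of }\delta(\bK^-)\rtimes T(\bK^0,\sigma).
\]
Here $T(\bK^0,\sigma)$ is the unique constituent of the tempered module
$\delta(\bK^0)\rtimes\ds_m(\sigma)$ that contains the generalized Springer
representation $\rho(\bK^0,\sigma)$ of \S\ref{s:W}.
\end{ftheorem}

The algorithm starts from the multisegment of $\OO$ and the empty Young diagram.
Each step exchanges a segment for a border strip with the same entries, or the
reverse. The inverse algorithm is given in \S\ref{s:inv}. For generic $m$, the
triples $(\emptyset,\emptyset,\sigma)$ give the orbits of \cite[Theorem 3.5]{CK}.
Whenever $\HH_{n,m}$ arises from a cuspidal local system, $\rho(\bK^0,\sigma)$
also determines Lusztig's parameter of $T(\bK^0,\sigma)$.

\begin{ftheorem}[= Theorems \ref{main} and \ref{disc}]
The module $L_\OO$ is tempered if and only if $\bK^-=\emptyset$. It is a discrete
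series if and only if $\bK^-=\bK^0=\emptyset$ and no border strip with entries
symmetric about $0$ can be removed from $\sigma$.
\end{ftheorem}

\begin{fexample}[$n=2$, $m=1$]
There are four orbits at the central character $(1,0)$. A star denotes a mark.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$\OO$&$[0,1]^*$&$[1]^*+[0]$&$[-1,0]$&$[-1]+[0]$\\\hline
$\bK^-$&$\emptyset$&$\emptyset$&$[-1,0]$&$[-1]$\\
$\bK^0$&$[0]$&$\emptyset$&$\emptyset$&$[0]$\\
$\sigma$&$(1)$&$(1,1)$&$\emptyset$&$\emptyset$\\\hline
\end{tabular}
\end{center}
The first two modules are tempered, and neither is a discrete series.
\end{fexample}

For generic $m$ we place both classifications in one family of Langlands
classifications, indexed by slope functions, and compute the effect of crossing a
wall. This idea comes from the theory of convex orders for KLR algebras; see
Tingley--Webster \cite{TW} and Kato \cite{K3}. Our elementary step is a case of
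Lusztig's piecewise linear transition map of type $A_2$ \cite{L3}. We prove it
directly, by Harish-Chandra's method of composing intertwining operators. To
reach critical $m$ we use the deformations of \cite{CK}. The point there is to
choose a deformation of each orbit so that the algorithm remains a bijection. The
choice is controlled by a height function, in the manner of Fomin's growth
diagrams.

Section 1 fixes notation and lists the results we quote. Section 2 contains the
weight calculations. Section 3 gives the algorithm and proves the main theorem,
and Section 4 contains the applications.

\section{Preliminaries}

\subsection{The Hecke algebra $\HH_{n,m}$}

By \cite{L1} (see \cite[\S1.2]{CK}) we may pass to the graded Hecke algebra, which
we also call $\HH_{n,m}$. It is generated by the Weyl group $W_n$ and
$\C[\epsilon_1,\dots,\epsilon_n]$, subject to
\[
f\,s_\alpha-s_\alpha\,s_\alpha(f)=c_\alpha\frac{f-s_\alpha(f)}{\alpha}.
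\]
Here $\alpha$ is a simple root, $c_\alpha=1$ for $\alpha=\epsilon_i-\epsilon_{i+1}$,
and $c_\alpha=m$ for $\alpha=\epsilon_n$. Modules are finite dimensional with real
weights.

We call $(i_1,\dots,i_n)$ a \emph{word} of a module if $(-i_1,\dots,-i_n)$ is a
weight. The central character is recorded by the multiset
$\nu=\{\pm i_1,\dots,\pm i_n\}$. A module is tempered if all nonempty prefixes of
its words have sum $\ge0$. It is a discrete series if these sums are $>0$.

A \emph{segment} is a set $\Delta=[a,b]=\{a,a+1,\dots,b\}\subset\R$. Its center is
$(a+b)/2$ and its dual is $\Delta^\vee=[-b,-a]$. It is \emph{symmetric} if
$\Delta=\Delta^\vee$. We write $[a,b]\le[a',b']$ if $a'-a$ and $b'-b$ lie in
$\Z_{\ge0}$. Let $\delta(\Delta)$ be the Steinberg module of type $A$ with word
$(b,b-1,\dots,a)$. Parabolic induction is written $\times$ in type $A$ and
$\rtimes$ in type $C$.

A multisegment $\bK$ is a finite multiset of segments, and $|\bK|$ is its total
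length. An ordering $\Delta_1,\dots,\Delta_r$ of $\bK$ is \emph{admissible} if
$\Delta_j<\Delta_i$ never holds for $i<j$. Put
$\delta(\bK)=\delta(\Delta_1)\times\dots\times\delta(\Delta_r)$, and let $w(\bK)$
be the concatenation of the words of the factors. By \cite{Z,R}, $\delta(\bK)$
does not depend on the admissible ordering. It has a unique simple quotient
$L(\bK)$, which occurs in it once and has the word $w(\bK)$. Every simple module
of type $A$ is $L(\bK)$ for exactly one $\bK$.

The words of $\delta(\bK)$ are the shuffles of the words of its segments. The
words of $E\rtimes\pi$, with multiplicities, are the shuffles of three words
\begin{equation}\label{shuffle}
(i_1,\dots,i_j),\qquad(-i_k,\dots,-i_{j+1}),\qquad u,
\end{equation}
where $(i_1,\dots,i_k)$ is a word of $E$, $0\le j\le k$, and $u$ is a word of
$\pi$. The shuffle patterns correspond to the minimal coset representatives. In
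particular, dualizing a segment of $\bK$ does not change the words of
$\delta(\bK)\rtimes\pi$.

The \emph{string} of $[a,b]$ is the graded $\C[x]$-module with one basis vector in
each degree $a,\dots,b$, where $x$ sends each to the next. Let $d(\bK)$ be the
dimension of the graded conjugacy class of the operator with strings $\bK$.
Consider the degree one operators preserving a graded flag of type $w(\bK)$. A
generic one is a single string on each block, and admissibility makes the
extensions between blocks split. So the operators with strings $\bK$ are dense
among them. It follows that
\begin{equation}\label{tri}
\text{if $w(\bK')$ is a word of $\delta(\bK)$, then $\bK'=\bK$ or $d(\bK')>d(\bK)$.}
\end{equation}

\subsection{Irreducible $\HH_{n,m}$-modules}

Given $\nu$, let $V=\bigoplus V_i$ be the symplectic space with degrees $\nu$, in
which $V_i$ is dual to $V_{-i}$. The graded symplectic automorphisms act on the
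pairs $(x,v)$, where $x$ is self-adjoint of degree one and $v\in V_m$. Their
orbits are the \emph{exotic orbits}.

A graded isotropic flag $F_1\subset\dots\subset F_n$ has \emph{type}
$(i_1,\dots,i_n)$ if $F_k/F_{k-1}$ has degree $i_k$. It is \emph{compatible} with
$(x,v)$ if it is $x$-stable and $v\in F_n$. Each orbit $\OO$ has a standard module
$M_\OO$ and a simple module $L_\OO$. We use three facts about them.

\begin{enumerate}
\item[(E1)] \cite[Theorems 10.2, 11.2]{K1} The map $\OO\mapsto L_\OO$ is a
bijection onto the simple modules with central character $\nu$. The module
$L_\OO$ is a constituent of $M_\OO$. If $L_{\OO'}$ is a constituent of $M_\OO$,
then $\OO\subset\overline{\OO'}$.
\item[(E2)] \cite[Proposition 2.1, Corollary 2.2]{CK} Every word of $M_\OO$ is the
type of a flag compatible with a point of $\OO$. If $\OO$ is dense in the space of
pairs compatible with a fixed flag of type $w$, then $w$ is a word of $L_\OO$.
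\item[(E3)] \cite[Corollary 2.15 and its proof]{CK} Let $(x,v)\in\OO$, and let
$V=U\oplus U^*$ be an $x$-stable graded Lagrangian splitting with $v\in U$. Add
$t$ to $m$ and to the degrees of $U$, and let $\OO(t)$ be the resulting orbit of
$(x,v)$. For small $t\ne0$, the modules $L_{\OO(t)}$ are the fibers of a family.
Its fiber $\lim L_{\OO(t)}$ at $t=0$ has $L_\OO$ as a constituent, and all its
constituents occur in $M_\OO$.
\end{enumerate}

Here a \emph{family} is a module over $\HH_{n,m+t}$, with $t$ an indeterminate,
that is free of finite rank over $\C[t]$. The $W_n$-structure is constant in a
family.

\subsection{A parameterization of the orbits}

A \emph{marked multisegment} is a pair $\tau=(\bI,A)$, where $A$ is a set of
pairwise incomparable segments of $\bI$, each containing $m$. Let $U$ be the sum
of the strings of $\bI$, and let $V=U\oplus U^*$. Take one copy of each
$\Delta\in A$, and let $v$ be the sum of their basis vectors of degree $m$. This
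defines an orbit $\OO_\tau$, and we write $L_\tau$ for its simple module. The next
lemma restates the parameterization in \cite{K1} in the form we need.

\begin{lemma}\label{orbits}
Every exotic orbit is some $\OO_\tau$. We have $\OO_{(\bI,A)}=\OO_{(\bI',A')}$ if
and only if $A=A'$ and $\bI+\bI^\vee=\bI'+\bI'^\vee$.
\end{lemma}

\begin{proof}
Suppose $x^k=0\ne x^{k-1}$, and choose homogeneous $u,u'$ with
$(x^{k-1}u,u')\neq0$. Since $x$ is self-adjoint, every cyclic subspace is
isotropic. So $u$ and $u'$ generate dual strings, whose sum splits off. By
induction, $V$ is an orthogonal sum of such pieces. Each piece is free of rank two
over some $\C[x]/(x^k)$. A nonzero component of $v$ in it has the form $x^ju_1$,
where $u_1$ belongs to a homogeneous basis. Hence we may assume that $v$ is a sum
of basis vectors of strings in $U$.

A graded map from the string $\Delta'$ to the string $\Delta$ can be nonzero in
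degree $m$ exactly when $\Delta\le\Delta'$ and both contain $m$. Automorphisms of
$U$ therefore remove all marks except one on each maximal marked segment. The same
criterion recovers $A$: it is the set of maximal $\Delta$ such that some graded
$\C[x]$-map from $V$ to the string $\Delta$ does not kill $v$. The operator $x$
determines $\bI+\bI^\vee$. Finally, exchanging the halves of an unmarked piece
replaces $\Delta$ by $\Delta^\vee$.
\end{proof}

\subsection{Partitions and cuts}

Give the box in row $i$ and column $j$ of a partition $\sigma$ the entry $m+j-i$.
The \emph{beads} of $\sigma$ are the numbers $m+\sigma_i-i+\frac12$ for $i\ge1$.
The other elements of $m+\frac12+\Z$ are \emph{gaps}. A segment
$\Delta=[a,b]\subset m+\Z$ is \emph{addable} if $a-\frac12$ is a bead and
$b+\frac12$ is a gap. Moving that bead to that gap adds a border strip with
entries $\Delta$, and gives a partition $\sigma+\Delta$. We define
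\emph{removable} and $\sigma-\Delta$ by the opposite move. The \emph{toggle}
$\tg_\Delta$ is the involution
\[
\tg_\Delta(\bK,\sigma)=
\begin{cases}
(\bK+\Delta,\ \sigma-\Delta)&\text{if $\Delta$ is removable},\\
(\bK-\Delta,\ \sigma+\Delta)&\text{if $\Delta$ is addable and occurs in $\bK$},\\
(\bK,\sigma)&\text{otherwise.}
\end{cases}
\]
It preserves the total multiset of entries. Incomparable segments in $m+\Z$ are
strictly nested, so their toggles involve four different positions and commute.

A \emph{cut} is a downward closed set of segments in $m+\Z$ that contains some,
but not all, of the segments of each length. The two main examples are
\[
C_0=\{[a,b]:a+b<0\},\qquad
C(\tau)=\{[a,b]: b<m\text{ or }[a,b]\le\Delta\text{ for some }\Delta\in A\}.
\]

\section{Weight calculations}

\subsection{Langlands classification for a slope function}

A \emph{slope function} is an odd function $\theta:\R\to\R$ that is strictly
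increasing on each coset of $\Z$. We extend $\theta$ additively to words and
multisegments. A module is \emph{$\theta$-tempered} if $\theta\ge0$ on all
prefixes of its words. The average of $\theta$ over a segment is strictly
increasing with respect to $\le$. Hence ordering a multisegment by increasing
averages is admissible. For $\theta=\id$, the next lemma is the Langlands
classification, and the usual proof carries over.

\begin{lemma}\label{lang}
Suppose that all segments of $\bK$ have $\theta<0$, and that $\pi$ is simple and
$\theta$-tempered. Put $k=|\bK|$.
\begin{enumerate}
\item[(a)] Every prefix $p$ of a word of $\delta(\bK)\rtimes\pi$ has
$(\theta(p),|p|)\ge(\theta(\bK),k)$ in lexicographic order. The generalized weight
spaces for which equality is attained add up to
$1\otimes(\delta(\bK)\boxtimes\pi)$.
\item[(b)] The module $\delta(\bK)\rtimes\pi$ has a unique simple quotient
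$L_\theta(\bK,\pi)$, which occurs in it once. The corresponding weight spaces of
this quotient add up to $L(\bK)\boxtimes\pi$.
\item[(c)] Every simple module is $L_\theta(\bK,\pi)$ for a unique pair
$(\bK,\pi)$.
\item[(d)] Put $f(L_\theta(\bK,\pi))=(\theta(\bK),|\bK|,d(\bK))$. Every other
constituent of $\delta(\bK)\rtimes\pi$ has a lexicographically larger value of
$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonempty suffix of a word of $\delta(\bK)$ consists of lower parts $[a,b']$ of
segments of $\bK$, so it has $\theta<0$. By \eqref{shuffle},
\begin{equation}\label{prefix}
\theta(p)=\theta(\bK)-\theta(w')-\theta(w'')+\theta(u).
\end{equation}
Here $u$ is a prefix of a word of $\pi$. The suffix $w'$ consists of the letters
of $\bK$ that do not enter $p$ with their own sign, and $w''$ consists of those
that enter with the opposite sign. Thus $\theta(p)\ge\theta(\bK)$, and equality
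forces $w'$ to be empty. Then $|p|\ge k$, with equality only for the trivial
shuffle. This proves (a).

The subspace in (a) generates the module, and is a direct summand for the
parabolic subalgebra. A proper submodule meets it inside the unique maximal
submodule of $\delta(\bK)\boxtimes\pi$. So the sum of all proper submodules is
proper. The simple quotient is also a quotient of $L(\bK)\rtimes\pi$, and (b)
follows.

By (a) and (b), $L_\theta(\bK,\pi)$ determines $\bK$ and $\pi$. Conversely, let
$L$ be simple, and minimize $(\theta(p),|p|)$ over the prefixes of its words,
including the empty prefix. The corresponding weight spaces contain a simple
submodule $L(\bK)\boxtimes\pi$ for the parabolic subalgebra. By minimality, $\pi$
is $\theta$-tempered, and every nonempty suffix of $w(\bK)$ has $\theta<0$. Order
$\bK$ by increasing averages. Its last segment has $\theta<0$, so all its segments
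do. Frobenius reciprocity now gives (c).

Let $L_\theta(\bK',\pi')$ be a constituent of $\delta(\bK)\rtimes\pi$. By (a) we
have $(\theta(\bK'),|\bK'|)\ge(\theta(\bK),k)$. In case of equality,
$L(\bK')\boxtimes\pi'$ is a constituent of $\delta(\bK)\boxtimes\pi$. So (d)
follows from \eqref{tri}.
\end{proof}

\subsection{Separated central characters}

We call $\nu$ \emph{separated} if $\nu\subset S\cup-S$, where $S$ is a union of
cosets of $\Z$ with $m\in S$ and $S\cap-S=\emptyset$. This forces $m$ to be
generic. In this subsection and the next, $\nu$ is separated and $S$ is fixed. By
Lemma \ref{orbits}, the orbits correspond bijectively to the marked multisegments
in $S$ with central character $\nu$.

We take $\theta=\id$ outside $\pm m+\Z$. We also disregard all letters and
segments outside a fixed bounded interval containing $\nu$ and $m$. The slope
functions then form a finite dimensional open convex cone. It is divided into
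chambers by the \emph{walls} $\theta(\Delta)=0$, for $\Delta\subset m+\Z$. Call
$\theta$ \emph{regular} if it lies on no wall. For such $\theta$ and a
multisegment $\bK$ in $S$, let $\bK^\theta$ be obtained by dualizing the segments
with $\theta>0$.

\begin{lemma}\label{count}
Let $\theta$ be regular. If $\nu$ consists of the entries of a partition $\sigma$
and their negatives, there is exactly one simple $\theta$-tempered module
$D_\theta(\sigma)$ with central character $\nu$. Otherwise there is none.
\end{lemma}

\begin{proof}
The members of $A$ are strictly nested and contain $m$, so they are the diagonal
hooks of a partition. Hence there are as many orbits as pairs $(\bK,\sigma)$ with
$\bK$ in $S$ and total central character $\nu$. Compare this number with Lemma
\ref{lang}(c), using (E1) and induction on $n$.
\end{proof}

The simple modules are therefore indexed by these pairs, through
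\[
L_\theta(\bK,\sigma):=L_\theta(\bK^\theta,D_\theta(\sigma)).
\]
The function $\id$ is regular. There is a discrete series with the central
character of $\sigma$ (see \cite[Theorem 3.2]{CK}), so
$D_\id(\sigma)=\ds_m(\sigma)$.

\begin{proposition}\label{start}
Let $\tau=(\bI,A)$. There is a regular $\theta$ whose negative segments in $m+\Z$
are those of $C(\tau)$. For such $\theta$ we have $L_\tau=L_\theta(\bI,\emptyset)$.
\end{proposition}

\begin{proof}
For $p<p'$ in $m+\frac12+\Z$, put $p'\prec p$ if $[p+\frac12,p'-\frac12]\in C(\tau)$,
and $p\prec p'$ otherwise. On each side of $m$ this is the order by distance from
$m$. Since $C(\tau)$ is downward closed, $\prec$ is a total order shuffling these
two chains. Put $\Theta(p)=3^{\operatorname{rank}p}$. Each position has a neighbor
of higher rank, so $\Theta$ is strictly convex. Then
$\theta(i)=\Theta(i+\frac12)-\Theta(i-\frac12)$ has the required signs.

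Let $w=w(\bI^\theta)$, ordered by increasing averages. We first show that $w$ is a
word of $L_\tau$; compare \cite[Proposition 4.9]{CK}. Put
$U=\bigoplus_{i\in S}V_i$. A flag of type $w$ induces a complete flag in $U$ of
type $w(\bI)$, again ordered by increasing averages. The subspace $F_n\cap U$
consists of the blocks with $\theta<0$. For a generic compatible pair, $x$ splits
into the strings of $\bI$, and $v$ is a generic vector of degree $m$ in the sum of
the strings lying in $C(\tau)$. The maximal such strings containing $m$ are those
of $A$. So the pair lies in $\OO_\tau$, and (E2) applies.

Next, every word of $L_\tau$ is the type of an $x$-stable flag, by (E2). The torus
scaling the strings has a fixed point on the projective variety of such flags. A
fixed flag is spanned by basis vectors of strings. By \eqref{shuffle}, every word
of $L_\tau$ is therefore a word of $\delta(\bI^\theta)\rtimes1$.

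By Lemma \ref{lang}(a), the minimum of $\theta$ on prefixes of words of $L_\tau$
is attained only in length $n$, and it is attained by $w$. So
$L_\tau=L_\theta(\bK,\emptyset)$ for some $\bK$. Moreover, $w(\bI^\theta)$ is a
word of $\delta(\bK^\theta)$, and $w(\bK^\theta)$ is a word of
$\delta(\bI^\theta)$. Now \eqref{tri} gives $\bK=\bI$.
\end{proof}

\subsection{Crossing a wall}

\begin{proposition}\label{wall}
The module $L_\theta(\bK,\sigma)$ depends only on the chamber of $\theta$. Suppose
that $\theta_0$ lies on the wall of $\Delta$ and on no other. Let $\theta_\pm$ be
regular and close to $\theta_0$, with $\pm\theta_\pm(\Delta)>0$. Then
\[
L_{\theta_-}(\bK,\sigma)=L_{\theta_+}(\tg_\Delta(\bK,\sigma)).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\theta_0$-tempered modules.} Let $\theta_0$ be
arbitrary for the moment, and let $\theta$ be regular and close to it. Write a
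simple module as $L=L_{\theta_0}(\bK_1,\pi)$, and write
$\pi=L_\theta(\bK_2,\sigma)$. The segments of $\bK_2^\theta$ have $\theta_0\le0$,
and $w(\bK_2^\theta)$ is a prefix of a word of $\pi$. So they all have
$\theta_0=0$. The module $L$ is a quotient of
$\delta(\bK_1)\times\delta(\bK_2^\theta)\rtimes D_\theta(\sigma)$, and this
ordering is admissible. Hence
\[
L=L_\theta(\bK_1+\bK_2^\theta,D_\theta(\sigma)).
\]
If $\theta_0$ is regular, then $\bK_2=\emptyset$. So the labelling is locally
constant, and hence constant on chambers. In particular, $D_\theta(\sigma)$
remains tempered for all slope functions in the closure of the chamber.

Now let $\theta_0$ be as in the statement. By the above and \eqref{prefix}, the
simple $\theta_0$-tempered modules are exactly the $L_{\theta_-}(r\Delta,\sigma)$
with $r\ge0$. They are also exactly the $L_{\theta_+}(r\Delta,\sigma)$. It
suffices to treat these modules.

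Write $\Delta=[a,b]$. Two pairs $(r\Delta,\sigma)$ with the same central character
differ by moving a bead between $a-\frac12$ and $b+\frac12$. So a given central
character has either a single pair, which is fixed by $\tg_\Delta$, or two pairs
\[
(r\Delta,\sigma),\qquad((r-1)\Delta,\sigma+\Delta),\qquad r\ge1,
\]
which are exchanged by $\tg_\Delta$. In the second case we must show that
\begin{equation}\label{differ}
L_{\theta_-}(r\Delta,\sigma)\not\cong L_{\theta_+}(r\Delta,\sigma).
\end{equation}
As $\Delta$ is not removable from $\sigma$, the pair $(\emptyset,\sigma)$ falls
under the first case. Thus $D_{\theta_-}(\sigma)=D_{\theta_+}(\sigma)$, and we
call this module $D$.

\emph{Step 2: intertwining operators.} For $z\in\C$, put
\[
P_z=\delta(\Delta+z)^{\times r}\rtimes D,\qquad
P'_z=\delta((\Delta+z)^\vee)^{\times r}\rtimes D,\qquad k=r|\Delta|.
\]
The elements $R_\alpha=s_\alpha-c_\alpha/\alpha$ satisfy the braid relations,
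$fR_\alpha=R_\alpha s_\alpha(f)$, and $R_\alpha^2=1-c_\alpha^2/\alpha^2$. Let $y$
be the longest minimal coset representative for
$\mathfrak S_k\times W_{n-k}$. It is an involution that reverses and negates the
first $k$ coordinates. For generic $z$, the rule $1\otimes u\mapsto R_y\otimes u$
defines homomorphisms $R(z):P'_z\to P_z$ and $R'(z):P_z\to P'_z$. Their composite
is the scalar
\[
\gamma(z)=\prod_\alpha\bigl(1-c_\alpha^2/\alpha^2\bigr).
\]
The product runs over the positive roots outside the Levi factor, and is evaluated
at a weight of the inducing module.

We claim that both maps are holomorphic and nonzero at $z=0$. Let
$P_z^<\subset P_z$ be spanned by the cosets other than $y$. It is stable under
polynomials. The modules $P_0$ and $P'_0$ have the same words with the same
multiplicities. By Lemma \ref{lang}(a) for $\theta_+$, the words whose first $k$
letters form the multiset $r\Delta^\vee$ are all accounted for by the coset $y$.
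So some symmetric polynomial $g$ in $\epsilon_1,\dots,\epsilon_k$ has a value on
$P_0/P_0^<$ that is not an eigenvalue of $g$ on $P_0^<$. The vector
$R_y\otimes u$ is an eigenvector of $g$ congruent to $y\otimes u$ modulo $P_z^<$.
Near $z=0$, such a vector is unique and depends holomorphically on $z$. This
proves the claim for $R$. The same argument with $\theta_-$ applies to $R'$.

\emph{Step 3: the composite vanishes.} Let $e_i$ be the number of boxes of
$\sigma$ with entry $i$. As $2m\notin\Z$, the roots $\epsilon_i+\epsilon_j$
contribute neither zeros nor poles to $\gamma$ at $z=0$. The roots $\epsilon_i$
and $\epsilon_i-\epsilon_j$ give
\[
\frac1r\operatorname{ord}_{z=0}\gamma
=\mathbf 1_{m\in\Delta}+\sum_{i\in\Delta}(e_{i-1}-2e_i+e_{i+1})
=\mathbf 1_{m\in\Delta}+(e_{a-1}-e_a)-(e_b-e_{b+1}).
\]
The number of beads greater than $i$ is $e_i+\max(m-i,0)$. So the right hand side
is the number of beads at $a-\frac12$ minus the number at $b+\frac12$. This equals
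$1$, since $\Delta$ is addable. Hence $R(0)R'(0)=0$.

Suppose that \eqref{differ} fails. Then $P_0$ and $P'_0$ have the same unique
simple quotient, and it occurs once in each. The image of $R(0)$ has this module
as a quotient, so it is not contained in the radical of $P_0$. Thus $R(0)$ is
surjective, and likewise $R'(0)$. This contradicts $R(0)R'(0)=0$.
\end{proof}

\subsection{Specialization of parameters}

\begin{lemma}\label{spec}
Let $\mathcal P$ and $\mathcal L$ be families. Suppose that $\mathcal L_t$ is a
simple quotient of $\mathcal P_t$ for infinitely many $t$. Then every constituent
of $\mathcal L_0$ is a constituent of $\mathcal P_0$.
\end{lemma}

\begin{proof}
Homomorphisms are the solutions of a linear system over $\C[t]$, so there is a
nonzero one over $\C(t)$. It is surjective, because $\mathcal L$ has a simple fiber
and is therefore simple over $\C(t)$. The image of $\mathcal P$ is then a lattice
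in $\mathcal L\otimes\C(t)$. By the Brauer--Nesbitt theorem, its fiber at $0$ has
the same constituents as $\mathcal L_0$.
\end{proof}

\section{The Langlands data of an exotic parameter}

\subsection{Algorithm}

From now on, $m\in\R$ and $\nu$ are arbitrary.

\begin{algorithm}\label{alg}
Let $\tau=(\bI,A)$ be a marked multisegment. Start with the pair $(\bI,\emptyset)$.
\begin{enumerate}
\item Apply $\tg_\Delta$ for the segments $\Delta\in C(\tau)\setminus C_0$, in
decreasing order.
\item Apply $\tg_\Delta$ for the segments $\Delta\in C_0\setminus C(\tau)$, in
increasing order.
\end{enumerate}
Denote the result by $\Phi(\tau)=(\bK,\sigma)$. Let $\bK^0$ consist of the
symmetric segments of $\bK$. Obtain $\bK^-$ from the other segments by dualizing
those with positive center.
\end{algorithm}

Only segments contained in the set of entries of $\bI$ can act nontrivially. We
therefore restrict to segments of length at most some large $N$, which leaves
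finitely many steps. The algorithm moves the cut from $C(\tau)$ to $C_0$, one
segment at a time. A segment \emph{leaves} the cut in part 1, and \emph{enters} it
in part 2. The segments in part 1 are incomparable with those in part 2. Since
incomparable toggles commute, every order of these steps that passes through cuts
gives the same result.

An orbit can have several labels $\tau$, and the algorithm must be applied to the
right one.

\begin{definition}\label{reduced}
In each pair $\{\Delta,\Delta^\vee\}$ we \emph{prefer} one member, as follows.
\begin{enumerate}
\item If exactly one member lies in $m+\Z$, prefer it.
\item If neither does, or if $\Delta$ is symmetric, prefer the member with center
$\le0$.
\item Otherwise $m$ is critical, and the pair is $\{[a,b],[-b,-a]\}$ with
$a+b\ge1$. Prefer $[a,b]$ if $[1-b,b]\in C(\tau)$, and $[-b,-a]$ if not.
\end{enumerate}
We call $\tau$ \emph{reduced} if all segments of $\bI$ are preferred.
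\end{definition}

In case 3 we have $[-b,-a]<[1-b,b]\le[a,b]$. It follows that every segment toggled
in the algorithm is preferred. So is every member of $A$, because these are
maximal in $C(\tau)$. The preferences depend only on $A$. By Lemma \ref{orbits},
each orbit therefore has exactly one reduced label.

\begin{theorem}\label{main}
Let $m\in\R$, and apply Algorithm \ref{alg} to reduced labels $\tau$.
\begin{enumerate}
\item[(i)] The map $\OO_\tau\mapsto(\bK^-,\bK^0,\sigma)$ is a bijection onto the
set of all triples as in Theorem \ref{A}.
\item[(ii)] The module $L_\tau$ is tempered if and only if $\bK^-=\emptyset$. In
that case we denote it by $T(\bK^0,\sigma)$. It is a constituent of
$\delta(\bK^0)\rtimes\ds_m(\sigma)$.
\item[(iii)] In general, $L_\tau$ is the Langlands quotient of
$\delta(\bK^-)\rtimes T(\bK^0,\sigma)$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

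\begin{example}
Let $m>0$ and $\tau=[m-1,m+1]^*+[m]^*$. Toggling the two marked segments produces
$(\emptyset,(2,2))$. If $m<\frac12$, nothing else happens, and
$L_\tau=\ds_m(2,2)$. If $m\ge\frac12$, the strip $[m-1,m]$ is then removed, so
$\Phi(\tau)=([m-1,m],(2))$. Thus $L_\tau$ is tempered for $m=\frac12$. For
$m>\frac12$, it is the Langlands quotient of $\delta([-m,1-m])\rtimes\ds_m(2)$.
\end{example}

\subsection{A particular case: separated central characters}

\begin{proposition}\label{sep}
If $\nu$ is separated and $\tau$ lies in $S$, then $L_\tau=L_\id(\Phi(\tau))$.
\end{proposition}

\begin{proof}
Join the chamber of Proposition \ref{start} to the chamber of $\id$ by a generic
straight line. It crosses exactly the walls of the segments on which $C(\tau)$ and
$C_0$ differ, one at a time. The negative segments form a downward closed set at
each time. Now apply Proposition \ref{wall} at each crossing.
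\end{proof}

For arbitrary $m$ and $\tau$, add a small $t\ne0$ to $m$ and to all entries of
$\tau$. The resulting central character is separated. We write $L_\tau(t)$ for the
corresponding simple module, as in (E3). For small $t>0$, this shift respects
$C(\tau)$ and $C_0$, and so it commutes with $\Phi$. Both sides of Proposition
\ref{sep} parameterize the simple modules. This gives the following.

\begin{corollary}\label{bij}
For every $m$, the map $\Phi$ is a bijection from the set of all marked
multisegments to the set of all pairs $(\bK,\sigma)$. \qed
\end{corollary}

In particular, for small $t>0$ the modules $\ds_{m+t}(\sigma)$ are the fibers of a
family as in (E3). Its fiber $\ds_m(\sigma)$ at $t=0$ is tempered, by continuity of
the weights.

\subsection{Heights}

For $i\le j$ in $m+\Z$, put
\[
h_\sigma(i,j)=\#\{\text{beads}>j\}-\#\{\text{gaps}<i\}.
\]
This is nonincreasing in each of $i$ and $j$, and $h_\sigma(i,i)=m-i$. At a given
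stage of the algorithm, let $i_\ell$ be the largest left end of a segment of
length $\ell$ in the current cut. Then $i_{\ell+1}\in\{i_\ell-1,i_\ell\}$, so the
intervals $(i_\ell,i_\ell+\ell)$ increase with $\ell$. With $\sigma$ the current
partition, put
\[
H_\ell=h_\sigma(i_\ell,i_\ell+\ell).
\]
Call a step at $\Delta$ \emph{idle} if $\Delta$ is addable and does not occur in
the current multisegment. The toggle is trivial at an idle step. Note that, for a
given length, either all steps are leaving steps or all are entering steps.

\begin{lemma}\label{height}
\begin{enumerate}
\item[(a)] At the start, all $H_\ell$ are zero.
\item[(b)] A step at a segment of length $\ell$ leaves $H_{\ell'}$ unchanged for
$\ell'\ne\ell$. An idle step also leaves $H_\ell$ unchanged. Any other step raises
$H_\ell$ by $1$ if the segment leaves, and lowers it by $1$ if the segment enters.
\item[(c)] Once a segment of length $\ell$ has left the cut, $H_\ell>0$.
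\end{enumerate}
\end{lemma}

\begin{proof}
For the cut $C(\tau)$ we have $i_\ell\le m\le i_\ell+\ell$. Since the initial
partition is empty, (a) follows.

Suppose that $\Delta=[a,b]$ leaves. The interval of length $\ell$ changes from
$(a,b+1)$ to $(a-1,b)$. Those of lengths $\ell-1$ and $\ell+1$ are $(a,b)$ and
$(a-1,b+1)$. So each interval of length $\ell'\ne\ell$ either contains both
$a-\frac12$ and $b+\frac12$, or lies between them. In both cases $H_{\ell'}$ is
unchanged.

For fixed $\sigma$, the difference $h_\sigma(a-1,b)-h_\sigma(a,b+1)$ is $0$ if
$\Delta$ is addable, $2$ if it is removable, and $1$ otherwise. Adding $\Delta$
raises $h_\sigma(a-1,b)$ by $1$, and removing it lowers this value by $1$. This
proves (b) for leaving steps. Entering steps are their inverses.

We prove (c) by induction on the steps. Suppose that $\Delta=[a,b]$ has just left,
so that $H_\ell=h_\sigma(a-1,b)$. If $\Delta\in A$, the step was not idle, and (a)
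and (b) give $H_\ell>0$. If $a=b<m$, then $H_1\ge h_\sigma(b,b)=m-b>0$. In all
other cases, one of $[a,b+1]$ and $[a+1,b]$ is a segment in
$C(\tau)\setminus C_0$, and it left earlier. Then $H_{\ell+1}=h_\sigma(a-1,b+1)$
or $H_{\ell-1}=h_\sigma(a,b)$ is positive. Both are at most $H_\ell$.
\end{proof}

\begin{corollary}\label{pref}
Let $m$ be critical, let $\Phi(\tau)=(\bK,\sigma)$, and let $b\in m+\Z$ be
positive. Then $[1-b,b]\in C(\tau)$ if and only if $h_\sigma(-b,b)>0$.
\end{corollary}

\begin{proof}
At the end of the algorithm, $H_{2b}=h_\sigma(-b,b)$. The smallest segment of
length $2b$ outside $C_0$ is $[1-b,b]$. If it lies in $C(\tau)$, apply Lemma
\ref{height}(c). If not, no segment of this length leaves, and so $H_{2b}\le0$.
\end{proof}

\subsection{Proof of the main theorem}

By Corollary \ref{pref}, the preferences of Definition \ref{reduced} can be read
from $\sigma$ alone. The algorithm changes only the multiplicities of preferred
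segments. Hence $\tau$ is reduced if and only if all segments of $\bK$ are
preferred. For fixed $\sigma$, such multisegments $\bK$ correspond bijectively to
pairs $(\bK^-,\bK^0)$. So (i) follows from Corollary \ref{bij}.

Let $\tau$ be reduced, with triple $(\bK^-,\bK^0,\sigma)$. Let $\tau^\circ$ be the
reduced label with $\Phi(\tau^\circ)=(\bK^0,\sigma)$, and put
$T(\bK^0,\sigma)=L_{\tau^\circ}$. For small $t>0$, Proposition \ref{sep} shows that
$L_{\tau^\circ}(t)$ and $L_\tau(t)$ are the unique simple quotients of
\[
Q_t=\delta((\bK^0+t)^\vee)\rtimes\ds_{m+t}(\sigma)
\qquad\text{and}\qquad\delta(\bK^-_t)\rtimes Q_t,
\]
respectively. Here $\bK^-_t$ is obtained from $\bK^-$ by shifting each segment by
$t$ or $-t$. In particular, $L_\tau(t)$ is a quotient of
$\delta(\bK^-_t)\rtimes L_{\tau^\circ}(t)$.

By Lemma \ref{spec}, all constituents of $\lim L_{\tau^\circ}(t)$ occur in
$\delta(\bK^0)\rtimes\ds_m(\sigma)$. This module is tempered, by \eqref{prefix}.
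By (E3), one of these constituents is $T(\bK^0,\sigma)$. Applying Lemma
\ref{spec}, (E3) and (E1) once more, we find an orbit $\OO'$ such that
\begin{equation}\label{bound}
L_\tau\text{ occurs in }\delta(\bK^-)\rtimes L_{\OO'},\qquad
L_{\OO'}\text{ is tempered},\qquad\OO_{\tau^\circ}\subset\overline{\OO'}.
\end{equation}

We now count the simple modules with central character $\nu$ in two ways. By (i)
and (E1), they are as many as the triples. By Lemma \ref{lang}(c) and induction on
$n$, the nontempered ones are as many as the triples with $\bK^-\ne\emptyset$. So
the distinct tempered modules $T(\bK^0,\sigma)$ exhaust the tempered simple
modules. This proves (ii).

Both $\tau\mapsto L_\tau$ and $\tau\mapsto L_\id(\bK^-,T(\bK^0,\sigma))$ are now
bijections onto the same finite set. By \eqref{bound} and Lemma \ref{lang}(d), the
value of $f$ on the first is always at least its value on the second. So the two
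values are always equal, and Lemma \ref{lang}(d) gives
$L_\tau=L_\id(\bK^-,L_{\OO'})$. For fixed $\nu$ and $\bK^-$, the map
$\OO_{\tau^\circ}\mapsto\OO'$ is therefore a permutation of a finite set of orbits.
By \eqref{bound} it is weakly increasing for the closure order, so it is the
identity. This proves (iii). \qed

\section{Applications of the classification}

\subsection{Lowest $W$-types of tempered modules}\label{s:W}

We recall a result from \cite[\S\S4.2, 4.5]{CK}, which rests on \cite{L2}. For
small $t>0$, the modules $\delta(\bK^0)\rtimes\ds_{m+t}(\sigma)$ are exactly the
simple tempered $\HH_{n,m+t}$-modules. The generalized Springer correspondence for
spin groups gives a bijection $(\bK^0,\sigma)\mapsto\rho(\bK^0,\sigma)$ onto
$\operatorname{Irr}W_n$. With this labelling, the matrix of $W_n$-multiplicities
of these modules is unitriangular for a suitable order. Negative parameters reduce
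to positive ones by changing the sign of $s_{\epsilon_n}$.

\begin{theorem}\label{Wtype}
For every $m$, the module $T(\bK^0,\sigma)$ is the unique constituent of
$\delta(\bK^0)\rtimes\ds_m(\sigma)$ containing $\rho(\bK^0,\sigma)$. The map
$T(\bK^0,\sigma)\mapsto\rho(\bK^0,\sigma)$ is the only bijection that sends each
simple tempered module to one of its $W_n$-types.
\end{theorem}

\begin{proof}
Index rows and columns by the pairs $(\bK^0,\sigma)$. Let $X$ be the matrix of
multiplicities of the modules $T$ in the modules
$\delta(\bK^0)\rtimes\ds_m(\sigma)$. Let $Y$ be the matrix of multiplicities of the
representations $\rho$ in the modules $T$. The $W_n$-structure is constant in
families, so $XY$ is the unitriangular matrix just recalled. By Theorem
\ref{main}(ii), $X$ has positive diagonal. Hence $0\le Y\le XY$ entry by entry.
Since $Y$ is invertible and integral, it is unitriangular. Both assertions follow.
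\end{proof}

Suppose that $\HH_{n,m}$ arises from a cuspidal local system. Lusztig \cite{L2}
parameterizes its simple tempered modules by the pairs (nilpotent orbit, local
system) of the corresponding series. Each module contains the generalized Springer
representation of its pair, normalized so that the Steinberg module gives
$\mathsf{sgn}$. By Theorem \ref{Wtype}, the pair of $T(\bK^0,\sigma)$ is the one
whose representation is $\rho(\bK^0,\sigma)$.

\subsection{Discrete series}

\begin{theorem}\label{disc}
Let $\tau$ be reduced. Then $L_\tau$ is a discrete series if and only if
$\Phi(\tau)=(\emptyset,\sigma)$ and no symmetric segment is removable from
$\sigma$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, we may assume $\Phi(\tau)=(\bK^0,\sigma)$. For small $t>0$,
this pair, shifted by $t$, is the label of $L_\tau(t)$ for $\theta=\id$. For small
$t<0$, the cut of $\id$ also contains the shifted symmetric segments. By
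Proposition \ref{wall}, the label is then obtained by toggling all symmetric
segments in $m+\Z$.

If the stated condition holds, these toggles are trivial. So
$L_\tau(t)=\ds_{m+t}(\sigma)$ for both signs of $t$. The prefix sums of its words
are affine functions of $t$ that are positive on both sides of $0$. They are
therefore positive at $0$, and $L_\tau$ is a discrete series (compare
\cite[Corollary 2.16]{CK}).

If the condition fails, then for one sign of $t$ the label has a nonempty
multisegment $\bK'$ of symmetric segments. By Lemma \ref{spec}, $L_\tau$ occurs in
$\delta(\bK')\rtimes\pi$ for some simple tempered $\pi$. Simple tempered modules
are unitary and induction preserves unitarity \cite{O,DO}, so this module is
semisimple. Hence $L_\tau$ is a quotient of it. It then has a word beginning with
$w(\bK')$, which has sum zero.
\end{proof}

\subsection{The inverse algorithm}\label{s:inv}

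The following procedure computes the exotic parameter of any Langlands quotient.
With $\bK^-=\emptyset$, it gives the parameter of any tempered module.

\begin{proposition}
Given $(\bK^-,\bK^0,\sigma)$, form $\bK$ by replacing each segment of
$\bK^-+\bK^0$ by the preferred member of its pair, using Corollary \ref{pref}.
Starting from $(\bK,\sigma)$, make two passes through the segments
$\Delta=[a,b]\subset m+\Z$, with $h$ computed from the current partition.
\begin{enumerate}
\item For $a+b\ge0$, in increasing order, apply $\tg_\Delta$ if $h(a-1,b)>0$.
\item For $a+b<0$, in decreasing order, apply $\tg_\Delta$ if $h(a,b+1)<0$.
\end{enumerate}
The result is $(\bI,\emptyset)$, where $(\bI,A)$ is the reduced label of the
triple. Among the segments of $\bI$ containing $m$, keep those that were toggled
in the first pass and those that were passed over in the second. Then $A$ is the
set of maximal segments kept.
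\end{proposition}

\begin{proof}
Let $\tau$ be the reduced label. We show that the two passes undo the two parts of
Algorithm \ref{alg}. Let $\ell$ be the length of the segment $\Delta$ under
consideration, and use Lemma \ref{height}.

Consider the first pass. If $\Delta\in C(\tau)$, then $h(a-1,b)=H_\ell>0$, so its
step is undone. If $\Delta\notin C(\tau)$, all leaving steps of length $\ell$ have
already been undone, and $i_\ell\le a-1$. Then $h(a-1,b)\le H_\ell\le0$, and
$\Delta$ is passed over.

Consider the second pass. If $\Delta\in C(\tau)$, all steps of length $\ell$ have
already been undone, and $i_\ell\ge a$. Then $h(a,b+1)\ge H_\ell=0$, and $\Delta$
is passed over. If $\Delta\notin C(\tau)$, then $h(a,b+1)=H_\ell\le0$. Equality is
possible only if the step at $\Delta$ was idle. In that case the toggle is trivial
and $\Delta$ does not occur in $\bI$.

So the result is $(\bI,\emptyset)$, and the segments kept are the segments of
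$\bI$ that contain $m$ and lie in $C(\tau)$. The maximal ones among them form $A$.
\end{proof}

\begin{thebibliography}{CKK}
\bibitem[CK]{CK} D.~Ciubotaru and S.~Kato, Tempered modules in exotic
Deligne--Langlands correspondence, Adv. Math. 226 (2011); arXiv:0901.3918.
\bibitem[CKK]{CKK} D.~Ciubotaru, M.~Kato and S.~Kato, On characters and formal
degrees of discrete series of affine Hecke algebras of classical types, Invent.
Math. 187 (2012); arXiv:1001.4312.
\bibitem[DO]{DO} P.~Delorme and E.~Opdam, The Schwartz algebra of an affine Hecke
algebra, J. Reine Angew. Math. 625 (2008).
\bibitem[E]{E} S.~Evens, The Langlands classification for graded Hecke algebras,
Proc. Amer. Math. Soc. 124 (1996), 1285--1290.
\bibitem[K1]{K1} S.~Kato, An exotic Deligne--Langlands correspondence for
symplectic groups, Duke Math. J. 148 (2009), 305--371.
\bibitem[K2]{K2} S.~Kato, A homological study of Green polynomials,
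arXiv:1111.4640.
\bibitem[K3]{K3} S.~Kato, PBW bases and KLR algebras, arXiv:1203.5254.
\bibitem[L1]{L1} G.~Lusztig, Affine Hecke algebras and their graded version,
J. Amer. Math. Soc. 2 (1989).
\bibitem[L2]{L2} G.~Lusztig, Cuspidal local systems and graded Hecke algebras II,
CMS Conf. Proc. 16 (1995); III, Represent. Theory 6 (2002).
\bibitem[L3]{L3} G.~Lusztig, Canonical bases arising from quantized enveloping
algebras, J. Amer. Math. Soc. 3 (1990).
\bibitem[O]{O} E.~Opdam, On the spectral decomposition of affine Hecke algebras,
J. Inst. Math. Jussieu 3 (2004).
\bibitem[OS]{OS} E.~Opdam and M.~Solleveld, Discrete series characters for affine
Hecke algebras and their formal degrees, Acta Math. 205 (2010).
\bibitem[R]{R} J.~Rogawski, On modules over the Hecke algebra of a $p$-adic group,
Invent. Math. 79 (1985).
\bibitem[TW]{TW} P.~Tingley and B.~Webster, Mirkovi\'c--Vilonen polytopes and
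Khovanov--Lauda--Rouquier algebras, arXiv:1210.6921.
\bibitem[Z]{Z} A.~Zelevinsky, Induced representations of reductive $p$-adic groups
II, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).
\end{thebibliography}

\end{document}
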